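\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}

\newcommand{\M}{\mathfrak{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\dist}{dist}

\title[A generator of $H^2_0$]{A generator of $H^2_0$ \\
and the problem of H. Helson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem published by J. Tanaka states that the space $H^2_0$ of an
almost periodic flow has no single generator. We show that this
statement is false by giving an elementary construction of a bounded
generator. Combined with cocycles, the construction shows that every
simply invariant subspace is singly generated.
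\end{abstract}

\maketitle

\section{Introduction}

On the unit circle $\T$, each simply invariant subspace is generated
by one function. Helson asked whether this remains true on a compact
group whose dual is a dense subgroup of the line, and the main theorem
of \cite{T3} gives a negative answer. The present note began as an
attempt to simplify the proof of that theorem. No such proof can be
given, because \emph{the theorem is false}, for every group to which
it applies. We prove its negation instead.

Throughout, $\Gamma$ is a countable dense subgroup of $\R$, regarded
as a discrete group, $K$ is its compact dual, and $\sigma$ is the Haar
probability measure of $K$. For $\lambda$ in $\Gamma$ and $\phi$ in
$L^1(\sigma)$, put
$$
\chi_\lambda(x)\;=\;x(\lambda),\qquad
a_\lambda(\phi)\;=\;\int_K\phi\,\overline{\chi_\lambda}\,d\sigma .
$$
Those $\lambda$ with $a_\lambda(\phi)\ne0$ are the \emph{frequencies}
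of $\phi$. The spaces $H^p(\sigma)$ and $H^p_0(\sigma)$ consist of the
functions in $L^p(\sigma)$ whose frequencies are all nonnegative and
all positive, respectively. A closed subspace $\M$ of $L^2(\sigma)$ is
\emph{invariant} if $\chi_\lambda\M\subset\M$ for every positive
$\lambda$ in $\Gamma$, and \emph{simply invariant} if these inclusions
are proper. We write $\M[\phi]$ for the closed span of the functions
$\chi_\lambda\phi$ with $\lambda\ge0$, and say that $\phi$
\emph{generates} this subspace.

The single generator problem asks whether each simply invariant
subspace has the form $\M[\phi]$ (see \cite[\S5.4]{H} and
\cite[pp.\,138 and 177]{G}). The case of $H^2_0(\sigma)$ goes back to
Helson and Lowdenslager \cite[p.\,183]{HL}, and it is this space which
is asserted in \cite{T3} to have no generator.

\begin{theo}\label{th1}
There is a function $\phi$ in $H^\infty_0(\sigma)$ such that
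$\M[\phi]=H^2_0(\sigma)$.
\end{theo}

The proof uses the approximation theorems of Runge, Weierstrass and
Fej\'er, and nothing from the theory of invariant subspaces.

A simply invariant subspace $\M$ lies between the two subspaces
$$
\M_-\;=\;\overline{\bigcup_{\lambda>0}\chi_\lambda\M}
\qquad\text{and}\qquad
\M_+\;=\;\bigcap_{\lambda<0}\chi_\lambda\M .
$$
In terms of weights, Theorem \ref{th1} takes the following form.

\begin{cor}
There is a function $w$ on $K$ with $0<w\le1$ and
$\int_K\log w\,d\sigma=-\infty$ such that $\M[w]$ is simply invariant
and $\M[w]_+\ne\M[w]_-$.
\end{cor}

With the help of Helson's description of invariant subspaces by
cocycles, the construction settles the whole problem.

\begin{theo}\label{th2}
Every simply invariant subspace of $L^2(\sigma)$ is generated by one
bounded function.
\end{theo}

Several earlier results point in this direction. Helson proved that
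two generators always suffice \cite[\S5.3, Theorem 33]{H}. Tanaka
showed in \cite{T1} that every simply invariant subspace can be
approximated by singly generated ones, and he described the latter by
means of Blaschke cocycles. Closest to Theorem \ref{th1} are his
examples in \cite{T2} and \cite[\S5\,(b)]{T3}, where $H^2_0$ is singly
generated on certain extensions of an almost periodic flow. We know of
no earlier counterexample to the theorem of \cite{T3}, nor of a
correction to it.

The idea of the proof is as follows. We would like to multiply
together functions $e^{-g_n}$, where $g_n$ is a polynomial in
$\chi_{\lambda_n}$ whose real part is nonnegative, has mean at least
$2\pi$, and is small off a small set. The means of the partial products
then tend to $0$, and their moduli converge, but their arguments do
not. Modulo $2\pi$, however, $\im g_{n+1}$ is close to a trigonometric
polynomial $\theta_{n+1}$ bounded by $\pi$, whose frequencies are as
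small as we please if $\lambda_{n+1}$ is small. Take a polynomial
$p_n$ in $\chi_{\lambda_n}$ which has no constant term and is close to
$1$ off a small set. Then $\theta_{n+1}p_n$ has only positive
frequencies, and the invertible analytic factor
$\exp(i\theta_{n+1}p_n)$ nearly cancels the argument of
$e^{-g_{n+1}}$. This factor may be very large where $p_n$ is far from
$1$. But it has a bound which depends on $p_n$ alone, so the preceding
factor $e^{-g_n}$ can be chosen in advance to compensate for it.

Section 2 contains three elementary lemmas, from which Theorem
\ref{th1} and the Corollary are derived in Section 3. These two
sections form the complete counterexample. Theorem \ref{th2} is proved
in Section 4. The remarks in Section 5 locate the error in \cite{T3}
and record a restricted form of its assertion which is true. General
background may be found in \cite[Chapter VII]{G} and \cite{H}.

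\section{Correction of arguments}

Let $m$ be normalized Lebesgue measure on $\T$, and let $\Arg$ denote
the argument with values in $(-\pi,\pi]$.

\begin{lem}\label{lem1}
For each $\epsilon>0$ there are polynomials $P$ and $G$ in $z$, with
$P(0)=0$, and a real trigonometric polynomial $\Theta$ on $\T$, such
that
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $\re G\ge2\pi|1-P|$ and $|\Theta|\le\pi$ on $\T$;
\item $\re G(0)\ge2\pi$;
\item $\Vert e^{-G}-e^{-i\Theta}\Vert_{L^2(m)}<\epsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $0<\delta<1$, and let $J$ be a closed arc with $m(J)=1-\delta$.
Since $\mathbb{C}\setminus J$ is connected, Runge's theorem gives a
polynomial $R$ with $|1/z-R(z)|<\delta$ on $J$. Put $P(z)=zR(z)$, so
that $P(0)=0$ and $|1-P|<\delta$ on $J$. By the Weierstrass theorem
there is a real trigonometric polynomial $v$ with
$$
2\pi|1-P|\;\le\;v\;\le\;2\pi|1-P|+\delta\qquad\text{on }\T .
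$$
The polynomial $G(z)=\hat v(0)+2\sum_{k>0}\hat v(k)z^k$ has real part
$v$ on $\T$, and
$$
\re G(0)\;=\;\int_\T v\,dm\;\ge\;2\pi\Bigl|\int_\T(1-P)\,dm\Bigr|
\;=\;2\pi .
$$
Let $\Theta_0=\Arg e^{i\im G}$, and take for $\Theta$ a Fej\'er mean of
$\Theta_0$ with $\Vert\Theta-\Theta_0\Vert_2<\delta$. Then $\Theta$ is
real and $|\Theta|\le\pi$. Finally, $e^{-G}=e^{-v}e^{-i\Theta_0}$,
where $v\ge0$ on $\T$ and $v\le8\delta$ on $J$. Hence
$$
\Vert e^{-G}-e^{-i\Theta}\Vert_2\;\le\;
\Vert1-e^{-v}\Vert_2+\Vert\Theta_0-\Theta\Vert_2
\;\le\;8\delta+\sqrt\delta+\delta ,
$$
which is less than $\epsilon$ for small $\delta$.
\end{proof}

The first inequality in (a) allows us to insert an arbitrary bounded
argument $s$ while at most doubling the error in (c).

\begin{lem}\label{lem2}
Let $g,p$ be complex numbers with $\re g\ge2\pi|1-p|$, and let
$\theta,s$ be real numbers with $|s|\le2\pi$. Then $f=\exp(-g+isp)$
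satisfies
$$
|f|\le1\qquad\text{and}\qquad
|fe^{-is}-e^{-i\theta}|\;\le\;2\,|e^{-g}-e^{-i\theta}| .
$$
\end{lem}

\begin{proof}
Put $v=\re g$ and $\zeta=-is(1-p)$. Then $|\zeta|\le v$ and
$fe^{-is}=e^{-g+\zeta}$, so $|f|\le1$. Moreover,
$$
|e^{-g+\zeta}-e^{-g}|\;\le\;e^{-v}(e^{v}-1)\;=\;1-|e^{-g}|
\;\le\;|e^{-g}-e^{-i\theta}| ,
$$
and the triangle inequality gives the second estimate.
\end{proof}

\begin{lem}\label{lem3}
Let $f_n$ and $u_n$, $n\ge1$, lie in the closed unit ball of
$L^\infty(\sigma)$, and suppose that
$\sum_n\Vert f_nu_{n+1}-u_n\Vert_2<\infty$. Then the limits
$$
\phi_n\;=\;\lim_{N\to\infty}f_nf_{n+1}\cdots f_{N-1}\,u_N
$$
exist in $L^2(\sigma)$, and
$$
|\phi_n|\le1,\qquad \phi_1=f_1\cdots f_{n-1}\,\phi_n,\qquad
\lim_{n\to\infty}\Vert\phi_n-u_n\Vert_2=0 .
$$
\end{lem}

\begin{proof}
For fixed $n$, the sequence begins with $u_n$ at $N=n$, and its terms
of index $N$ and $N+1$ differ in norm by at most
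$\Vert f_Nu_{N+1}-u_N\Vert_2$. It therefore converges, and
$\Vert\phi_n-u_n\Vert_2\le\sum_{N\ge n}\Vert f_Nu_{N+1}-u_N\Vert_2$.
The other two assertions follow by passing to the limit.
\end{proof}

\section{Construction of a generator}

A trigonometric polynomial on $K$ is \emph{analytic} if its frequencies
are nonnegative. Let $\cA$ be the uniform closure of these polynomials.
It is a Banach algebra contained in $H^\infty(\sigma)$, the functional
$a_0$ is multiplicative on it, and its elements multiply each invariant
subspace into itself. All this is clear for polynomials and passes to
uniform limits. In particular, if $F$ is in $\cA$, then $e^F$ is
invertible in $\cA$ and $a_0(e^F)=e^{a_0(F)}$. Note also that
$\chi_\lambda$ carries $\sigma$ to $m$ when $\lambda\ne0$, because its
nonzero powers have integral $0$.

For $n\ge1$, let $P_n,G_n,\Theta_n$ be given by Lemma \ref{lem1} with
$\epsilon=2^{-n}$, and let $d_n\ge1$ be a bound for the degree of
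$\Theta_n$. As $\Gamma$ is dense, it contains positive numbers
$\lambda_0,\lambda_1,\ldots$ with
$$
2d_n\lambda_n\;\le\;\lambda_{n-1},\qquad n\ge1 .
$$
In particular, $\lambda_n\to0$. Define trigonometric polynomials on $K$
by
$$
p_n=P_n\circ\chi_{\lambda_n},\qquad
g_n=G_n\circ\chi_{\lambda_n},\qquad
\theta_n=\Theta_n\circ\chi_{\lambda_n}.
$$
Then $g_n$ is analytic, $\theta_n$ is real, and
\begin{gather}
\re g_n\ge2\pi|1-p_n|,\qquad|\theta_n|\le\pi,\qquad
\re a_0(g_n)\ge2\pi,\label{e1}\\
\Vert e^{-g_n}-e^{-i\theta_n}\Vert_2\;<\;2^{-n}.\label{e2}
\end{gather}
Writing $\operatorname{freq}$ for the set of frequencies, we also have
\begin{equation}\label{e3}
\operatorname{freq}p_n\subset[\lambda_n,\infty),\qquad
\operatorname{freq}\theta_n\subset(-\lambda_{n-1},\lambda_{n-1}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th1}]
Put
$$
f_n\;=\;\exp(-g_n+i\theta_{n+1}p_n),\qquad u_n\;=\;e^{-i\theta_n}.
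$$
By \eqref{e3}, the product $\theta_{n+1}p_n$ has only positive
frequencies. Hence $f_n$ is an invertible element of $\cA$, and
$$
|a_0(f_n)|\;=\;|a_0(e^{-g_n})|\;\le\;e^{-2\pi}.
$$
In view of \eqref{e1} and \eqref{e2}, Lemma \ref{lem2}, applied at each
point with $s=\theta_{n+1}$, gives
$$
|f_n|\le1,\qquad\Vert f_nu_{n+1}-u_n\Vert_2\;\le\;2\cdot2^{-n}.
$$
Let $\phi_n$ be the functions of Lemma \ref{lem3}, and let
$\phi=\phi_1$. Then $|\phi|\le1$.

We first show that $\phi$ lies in $H^2_0(\sigma)$. By \eqref{e2} we may
replace $u_N$ by $e^{-g_N}$ in the limit defining $\phi$, so that
$$
\phi\;=\;\lim_{N\to\infty}f_1\cdots f_{N-1}\,e^{-g_N}
\qquad\text{in }L^2(\sigma).
$$
The $N$th function on the right belongs to $\cA$, and its mean has
modulus at most $e^{-2\pi N}$. Thus $\phi$ is in $H^2(\sigma)$ and
$a_0(\phi)=0$. It follows that $\M[\phi]\subset H^2_0(\sigma)$.

For the reverse inclusion, observe that each
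$\phi_n=(f_1\cdots f_{n-1})^{-1}\phi$ lies in $\M[\phi]$. Fix a
positive $\lambda$ in $\Gamma$ and an integer $k\ge1$, and put
$$
h_n\;=\;\chi_\lambda\sum_{j=0}^k\frac{(i\theta_n)^j}{j!}.
$$
As soon as $k\lambda_{n-1}\le\lambda$, this trigonometric polynomial is
analytic by \eqref{e3}, so $h_n\phi_n$ lies in $\M[\phi]$. Since
$|\phi_n|\le1$ and $|\theta_n|\le\pi$,
\begin{align*}
\Vert h_n\phi_n-\chi_\lambda\Vert_2
&\;\le\;\Vert h_n-\chi_\lambda e^{i\theta_n}\Vert_\infty
+\Vert e^{i\theta_n}\phi_n-1\Vert_2\\
&\;\le\;\sum_{j>k}\frac{\pi^j}{j!}+\Vert\phi_n-u_n\Vert_2 .
\end{align*}
Letting first $n$ and then $k$ tend to infinity, we find that
$\chi_\lambda$ lies in $\M[\phi]$. The characters $\chi_\lambda$ with
$\lambda>0$ form an orthonormal basis of $H^2_0(\sigma)$, and therefore
$\M[\phi]=H^2_0(\sigma)$.
\end{proof}

\begin{proof}[Proof of the Corollary]
Since $\M[\phi]$ contains a character, $\phi\ne0$ almost everywhere.
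Write $w=|\phi|=q\phi$ with $|q|=1$. Then $\M[w]=qH^2_0(\sigma)$, so
$\M[w]_-=qH^2_0(\sigma)$ while $\M[w]_+=qH^2(\sigma)$. For every $n$ we
have $w\le|f_1\cdots f_n|$, whence
\[
\int_K\log w\,d\sigma\;\le\;-\sum_{j=1}^n\re a_0(g_j)\;\le\;-2\pi n .
\qedhere
\]
\end{proof}

\section{Extension to arbitrary cocycles}

For real $t$, let $e_t$ be the point of $K$ given by
$e_t(\lambda)=e^{i\lambda t}$. A function of modulus one is called
\emph{unitary}. A \emph{cocycle} is a unitary Borel function $A$ on
$K\times\R$ such that $A(x,t+s)=A(x,t)A(x+e_t,s)$ for all $x$, $s$ and
$t$.

Fix a simply invariant subspace $\M$ of $L^2(\sigma)$. We use two
classical facts about it (see \cite[\S\S2--3]{H} and
\cite[Chapter VII]{G}).

\begin{enumerate}
\renewcommand{\labelenumi}{(\Roman{enumi})}
\item There is a cocycle $A$ such that
$V_t\psi(x)=A(x,t)\psi(x+e_t)$ defines a strongly continuous unitary
group $V_t=\int e^{i\xi t}\,dE(\xi)$ on $L^2(\sigma)$, and $\M_+$ is
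the range of the spectral projection $E([0,\infty))$.
\item If $\M_+\ne\M_-$, then $\M$ is either $qH^2(\sigma)$ or
$qH^2_0(\sigma)$ for some unitary function $q$.
\end{enumerate}

Recall also that $H^\infty(\sigma)$ is the weak*-closure of $\cA$. It
is thus a Banach algebra which multiplies each invariant subspace into
itself.

The next lemma is the familiar device of trivializing a cocycle along a
tall tower. The tower here is the local product decomposition of $K$,
which is used for instance in \cite{T1}.

\begin{lem}\label{lem4}
For each positive $\gamma$ in $\Gamma$ there is a unitary function $Q$
on $K$ such that, for every real $t$, we have $V_tQ=Q$ outside a set of
measure at most $\gamma|t|/2\pi$.
\end{lem}

\begin{proof}
Define $\tau(x)$ in $[0,2\pi/\gamma)$ by
$\chi_\gamma(x)=e^{i\gamma\tau(x)}$, and put $Q(x)=A(x,-\tau(x))$. Since
$\tau$ is uniformly distributed, $\tau(x+e_t)=\tau(x)+t$ outside a set
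of measure at most $\gamma|t|/2\pi$. Outside that set,
\[
V_tQ(x)\;=\;A(x,t)\,A(x+e_t,-\tau(x)-t)\;=\;A(x,-\tau(x)).\qedhere
\]
\end{proof}

\begin{lem}\label{lem5}
Let $u_n$ be unitary functions with $\Vert V_tu_n-u_n\Vert_2\to0$ for
each real $t$. Then, for $\psi$ in $\M_+$ and positive $\lambda$ in
$\Gamma$,
$$
\dist(\chi_\lambda u_n,\M_+)\to0\qquad\text{and}\qquad
\dist(\chi_\lambda\psi\overline{u_n},H^2(\sigma))\to0 .
$$
\end{lem}

\begin{proof}
Consider the finite positive measures
$$
\mu_n\;=\;\langle E(\cdot)u_n,u_n\rangle,\qquad
\nu_n\;=\;\sum_{\xi\in\Gamma}|a_\xi(\psi\overline{u_n})|^2\,\delta_\xi
$$
on $\R$. Since
$V_t(\chi_\lambda u_n)=e^{i\lambda t}\chi_\lambda V_tu_n$, the square of
the first distance is $\mu_n((-\infty,-\lambda))$, by (I). The square
of the second is $\nu_n((-\infty,-\lambda))$. Now
$\int e^{i\xi t}\,d\mu_n=\langle V_tu_n,u_n\rangle\to1$. Also, as
$|A|=1$ and $u_n\overline{V_tu_n}\to1$ boundedly in measure,
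$$
\int e^{i\xi t}\,d\nu_n\;=\;
\int_K(V_t\psi)\,\overline\psi\;u_n\overline{V_tu_n}\,d\sigma
\;\longrightarrow\;\langle V_t\psi,\psi\rangle .
$$
By L\'evy's continuity theorem, $\mu_n$ and $\nu_n$ converge weakly to
$\delta_0$ and $\langle E(\cdot)\psi,\psi\rangle$, respectively. Both
limits are carried by $[0,\infty)$, so the masses which $\mu_n$ and
$\nu_n$ give to the closed set $(-\infty,-\lambda]$ tend to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
The subspace $qH^2(\sigma)$ is generated by $q$, and $qH^2_0(\sigma)$
by $q$ times the function of Theorem \ref{th1}. By (II) we may
therefore assume that $\M_-=\M=\M_+$.

Keep $\lambda_n,p_n,g_n,\theta_n$ as in Section 3. Let $k_n$ be a
Fej\'er kernel on $\R$, so that $k_n\ge0$ and $\int k_n\,dt=1$, whose
Fourier transform vanishes outside $(-\lambda_n,\lambda_n)$. By
dominated convergence, there are positive numbers $\gamma_n$ in
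$\Gamma$, decreasing to $0$, with
\begin{equation}\label{e4}
2\pi\int_{-\infty}^\infty\min(1,\gamma_n|t|)^{1/2}\,k_n(t)\,dt
\;\le\;2^{-n}.
\end{equation}
Let $Q_n$ be the function of Lemma \ref{lem4} for $\gamma=\gamma_n$,
and put
$$
b_n\;=\;\Arg(Q_n\overline{Q_{n+1}}),\qquad
\eta_n(x)\;=\;\int_{-\infty}^\infty b_n(x-e_t)\,k_n(t)\,dt .
$$
Then $\eta_n$ is real, $|\eta_n|\le\pi$, and the frequencies of
$\eta_n$ lie in $(-\lambda_n,\lambda_n)$. Since
$$
(Q_n\overline{Q_{n+1}})(x+e_t)\;=\;
V_tQ_n(x)\,\overline{V_tQ_{n+1}(x)},
$$
we have $b_n(x+e_t)=b_n(x)$ outside a set of measure at most
$\gamma_n|t|$. Minkowski's inequality and \eqref{e4} now give
$\Vert\eta_n-b_n\Vert_2\le2^{-n}$.

This time we put
$$
s_n=\theta_{n+1}+\eta_n,\qquad f_n=\exp(-g_n+is_np_n),\qquad
u_n=e^{-i\theta_n}Q_n .
$$
By \eqref{e3}, $s_np_n$ lies in $H^\infty(\sigma)$, so $f_n$ is
invertible in $H^\infty(\sigma)$. Since $|s_n|\le2\pi$ and
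$Q_{n+1}=e^{-ib_n}Q_n$, Lemma \ref{lem2} and \eqref{e2} show that
$|f_n|\le1$ and
\begin{align*}
\Vert f_nu_{n+1}-u_n\Vert_2
&\;=\;\Vert f_ne^{-i(\theta_{n+1}+b_n)}-e^{-i\theta_n}\Vert_2\\
&\;\le\;\Vert f_ne^{-is_n}-e^{-i\theta_n}\Vert_2
+\Vert\eta_n-b_n\Vert_2\;\le\;3\cdot2^{-n}.
\end{align*}
Let $\phi_n$ be the functions of Lemma \ref{lem3}, and let
$\phi=\phi_1$. Parseval's identity and \eqref{e3} give
$\Vert\theta_n(\cdot+e_t)-\theta_n\Vert_2\le\pi\lambda_{n-1}|t|$. Hence
$$
\Vert V_tu_n-u_n\Vert_2\;\le\;\pi\lambda_{n-1}|t|
+\Vert V_tQ_n-Q_n\Vert_2\;\longrightarrow\;0 ,
$$
and Lemma \ref{lem5} applies to $\{u_n\}$.

Let $\lambda$ be a positive element of $\Gamma$. Multiplication by
$f_1\cdots f_{N-1}$ is a contraction which maps $\M$ into itself, so
$$
\dist(\chi_\lambda f_1\cdots f_{N-1}u_N,\M)\;\le\;
\dist(\chi_\lambda u_N,\M)\;\longrightarrow\;0 .
$$
Thus $\chi_\lambda\phi$ lies in $\M$ for every such $\lambda$, which
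means that $\phi$ lies in $\M_+=\M$.

Conversely, let $\psi$ be in $\M$ and let $\lambda$ be as before. By
Lemma \ref{lem5} there are analytic trigonometric polynomials $h_n$
with $\Vert h_n-\chi_\lambda\psi\overline{u_n}\Vert_2\to0$. The
functions $h_n\phi_n=h_n(f_1\cdots f_{n-1})^{-1}\phi$ lie in
$\M[\phi]$, and
$$
\Vert h_n\phi_n-\chi_\lambda\psi\Vert_2\;\le\;
\Vert h_n-\chi_\lambda\psi\overline{u_n}\Vert_2
+\Vert\psi\,(\phi_n-u_n)\Vert_2 .
$$
The last term tends to $0$ because $\phi_n-u_n\to0$ boundedly in
measure. So $\M[\phi]$ contains $\chi_\lambda\M$ for every positive
$\lambda$, and hence contains $\M_-=\M$. Therefore $\M[\phi]=\M$.
\end{proof}

\section{Remarks}

(a)\quad The argument of \cite{T3} breaks down in the last paragraph of
the proof of its Lemma 7. In this remark we use the numbering of the
arXiv version and the notation of that paper. There $g$ is a generator,
$h_\alpha=\overline{\chi_\alpha}\,g$, and $\{g_k\}$ is a sequence of
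outer functions chosen so that, at a given point $x$,
$$
g_k(x+e_t)\;\longrightarrow\;
e^{i\alpha\beta}e^{i\alpha t}h_\alpha(x+e_t),\qquad t\in\R .
$$
The point $x=y+e_s$, where $\chi_\alpha(y)=1$, is then moved along its
orbit while $\beta$ is held fixed. Setting $t=0$ yields the limit
$s\mapsto e^{i\alpha\beta}e^{-i\alpha s}g(y+e_s)$, and the claimed
contradiction is that this function is not outer.

But $\beta$ depends on $x$. Comparing the displayed limit at $y$ with
the one at $y+e_s$, we see that
$$
\beta(y+e_s)\;\equiv\;\beta(y)+s\pmod{2\pi/\alpha}.
$$
The factor $e^{-i\alpha s}$ therefore cancels. The true limit is
$s\mapsto e^{i\alpha\beta(y)}g(y+e_s)$, which is outer, and no
contradiction arises. Theorem \ref{th2} shows that Corollaries 1 and 2,
Lemma 9 and Proposition 2 of \cite{T3}, all deduced from its main
theorem, are false as well.

\medskip
(b)\quad The assertion of \cite{T3} does hold for \emph{continuous}
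generators, for a classical reason. By a theorem of Arens \cite{A}, if
$\psi$ is a nonzero continuous function in $H^2(\sigma)$, then
$\log|\psi|$ is integrable. Szeg\"o's theorem then gives
$\M[\psi]=qH^2(\sigma)$ with $q$ unitary, so that
$\M[\psi]_-\ne\M[\psi]$. Since $H^2_0(\sigma)_-=H^2_0(\sigma)$, such a
function cannot generate $H^2_0(\sigma)$. Thus the bounded generator of
Theorem \ref{th1} cannot be made continuous.

\medskip
(c)\quad The functions $h_n\phi_n$ which approximate $\chi_\lambda$ in
Section 3 are bounded by $e^\pi$. Hence the same $\phi$ generates
$H^p_0(\sigma)$ for $1\le p<\infty$, and generates
$H^\infty_0(\sigma)$ in the weak* topology. The countability of
$\Gamma$ plays no part in Sections 2 and 3, which use only that
$\Gamma$ has arbitrarily small positive elements.

\end{document}
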